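\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theo}[propo]{Theorem}
\newtheorem{prob}[propo]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[propo]{Definition}
\newtheorem{remk}[propo]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Lam}{\Lambda}
\newcommand{\SL}{{\rm SL}}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Eigenvalue multiplicities of non-regular elements]{The second eigenvalue multiplicity of non-regular elements in representations of simple algebraic groups}
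\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G05, 20G07}
\keywords{semisimple elements, non-regular elements, eigenvalue multiplicities, weight multiplicities}

\maketitle

{\it Abstract} Testerman and Zalesski showed that a non-regular non-central semisimple element of a simple algebraic group $G$ has at least two multiple eigenvalues on every non-trivial irreducible module, apart from twists of the natural modules of classical groups. For every irreducible module $V$, in every characteristic, we express the exact minimum of the second largest eigenvalue multiplicity of such elements in terms of the weight multiplicities of $V$. Outside types $A$ and $D$, the minimum is attained by a generic element of the kernel of a root. In types $A$ and $D$ we list the further subgroups of a maximal torus that have to be considered. We deduce sharp lower bounds in terms of the largest multiplicity of a non-zero weight.

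\section{Introduction}

Let $G$ be a simply connected simple algebraic group over an algebraically closed field $F$ of characteristic $p\geq0$, and let $V$ be a $G$-module. For a semisimple element $s\in G$, list the multiplicities of its distinct eigenvalues on $V$ in non-increasing order, followed by zeros, and let $m_2(s,V)$ be the second term. Thus $m_2(s,V)\leq m$ means that at most one eigenvalue has multiplicity greater than $m$. When this holds with $m=1$, the spectrum of $s$ is called \emph{almost simple}. We are concerned with the following question.

\begin{prob}\label{prob}
Given $V$, find the minimum $\tau(V)$ of $m_2(s,V)$ over all non-regular non-central semisimple elements $s\in G$.
\end{prob}

The main theorem of Testerman and Zalesski \cite[Theorem 1.3]{TZ21} says that if $V$ is irreducible and $\tau(V)=1$, then $G$ is classical and $V$ is a twist of its natural module. (Here $A_3$ may be viewed as $D_3$, and $C_2$ as $B_2$.) They also show \cite[Theorem 1.2]{TZ21} that some non-central element has almost simple spectrum on an irreducible module precisely when its non-zero weights have multiplicity $1$. Those modules are classified in \cite{TZ14}. The later papers \cite{TZ23,Z23} keep the hypothesis $m_2(s,V)=1$ and study regular elements. The first shows that, with listed exceptions, $s$ separates the roots, and the second bounds the multiplicity of the exceptional eigenvalue. For modules with small weight multiplicities, see also \cite{BOS,Z25}.

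We place no restriction on $m_2(s,V)$. The difficulty is that $m_2(s,V)$, unlike the largest multiplicity, can drop when $s$ is specialized, since all the large eigenspaces may merge into one. Our first result shows that it never drops below its value at a generic element of $G$, unless $s$ becomes central. Write $f(\nu)$ for the multiplicity of a weight $\nu$ in $V$, and set
$$\mu(V)=\max_{\nu\neq0}f(\nu).$$

\begin{theo}\label{all}
Let $V$ be a non-trivial $G$-module. Then $m_2(s,V)\geq\mu(V)$ for every non-central semisimple element $s\in G$, and equality holds for some such $s$.
\end{theo}

To state the main result, let $\Om$ be the weight lattice and $R$ the root lattice of $G$. For $X\subseteq\Om$ put $f(X)=\sum_{\nu\in X}f(\nu)$. For a proper subgroup $\Lam$ of $R$, let $m_2(\Lam,V)$ be the second largest of the numbers $f(X)$, counted with repetitions, as $X$ runs over the cosets of $\Lam$ in $\Om$. For instance, if $\al$ is a root, then $m_2(\ZZ\al,V)$ is the second largest dimension of an $\al$-string of $V$.

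\begin{theo}\label{main}
Let $G$ have rank $n\geq2$. Let $V$ be a non-trivial $G$-module whose weights are congruent to each other modulo $R$, for instance an irreducible module. If $G=A_2$, assume that $V$ is irreducible. Then
$$\tau(V)=\min_{\Lam\in\cL(G)}m_2(\Lam,V),$$
where $\cL(G)$ consists of the groups $\ZZ\al_1,\dots,\ZZ\al_n$ and the following additional ones:
\begin{enumerate}[\rm(1)]
\item for $G=D_n$, the group $\ZZ\al_{n-1}+\ZZ\al_n$, and if $n=4$ also $\ZZ\al_1+\ZZ\al_3$ and $\ZZ\al_1+\ZZ\al_4$;
\item for $G=A_3$, the group $\ZZ\al_1+\ZZ\al_3$;
\item for $G=A_n$ with $n\geq3$, the groups $\Lam_d=\ZZ\al_1+\ZZ\, d(n+1)\om_1$, where $d\geq1$ is not divisible by $p$.
\end{enumerate}
\end{theo}

The number $m_2(\ZZ\al,V)$ depends only on the length of $\al$. So in types $B$, $C$, $E$, $F$ and $G$ there are at most two numbers to compare. In (3) only finitely many $d$ matter, as $m_2(\Lam_d,V)=m_2(\ZZ\al_1,V)$ for large $d$. None of the three items can be deleted from the theorem. However, our example for item (3) is reducible, and we have not decided whether that item is needed for irreducible modules; see Remark~\ref{needed}.

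Theorem~\ref{main} yields bounds that involve a single weight multiplicity. Define a set $\cN$ of weights as follows:
$$\begin{array}{|c|c|c|c|c|c|}\hline
G&A_n,\ n\neq3&A_3&C_2&D_4&\text{other classical}\\ \hline
\cN&\om_1,\om_n&\om_1,\om_2,\om_3&\om_1,\om_2&\om_1,\om_3,\om_4&\om_1\\ \hline
\end{array}$$
For exceptional groups set $\cN=\emptyset$. Call a weight \emph{natural} if it is conjugate under the Weyl group to a positive multiple of an element of $\cN$.

\begin{corol}\label{cor}
Let $V$ be a non-trivial irreducible $G$-module and let $s\in G$ be a non-regular non-central semisimple element.
\begin{enumerate}[\rm(1)]
\item We have $m_2(s,V)\geq 2f(\nu)$ for every non-zero weight $\nu$ that is not natural. In particular, $m_2(s,V)\geq2\mu(V)$ if $G$ is exceptional.
\item If $\mu(V)\geq2$, then $m_2(s,V)\geq\mu(V)+2$, except possibly when $n\geq3$ and either $G=C_n$ or $(G,p)=(B_n,2)$.
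\item We have $m_2(s,V)\geq2$ unless $V$ is a Frobenius twist of $V_\om$ with $\om\in\cN$.
\end{enumerate}
\end{corol}

Part (3) is the theorem of Testerman and Zalesski, which is thus recovered as the first case of Theorem~\ref{main}. The bound in (2) is attained for every value of $\mu(V)\geq 2$, and it does fail in type $C$; see Remark~\ref{sharp}.

From \cite[\S4]{TZ21} we take the idea of finding two commuting subsystem subgroups of which $s$ centralizes exactly one, and of changing the pair when the first choice fails. Our main tool is an inequality for weight multiplicities of $\SL_2$-modules (Lemma~\ref{sl2}). It shows that when a weight and its reflection give the same eigenvalue, two nearby weights give a second eigenvalue of large multiplicity. Since the inequality holds for all modules and all $p$, we need neither Premet's theorem on weights nor the classification in \cite{TZ14}.

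\medskip
{\bf Notation} Modules are rational and finite-dimensional. A module is non-trivial if $G$ acts non-trivially on it, that is, if it has a non-zero weight. We fix a maximal torus $T$, with character group $\Om$, root system $\Phi$ and Weyl group $W$. The simple roots $\al_i$, the fundamental weights $\om_i$ and the coordinates $\ep_i$ are those of \cite{Bo}. Unless stated otherwise, $n\geq3$ for $B_n$, $n\geq2$ for $C_n$ and $n\geq4$ for $D_n$. For $\be\in\Phi$ we write $w_\be$, $\be^\vee$ and $U_\be$ for the reflection, the coroot and the root subgroup. The irreducible module of highest weight $\om$ is $V_\om$; it counts as one of its own Frobenius twists, also when $p=0$.

Semisimple elements are always taken in $T$. For $s\in T$ set
$$\Phi_s=\{\al\in\Phi:\al(s)=1\}.$$
Then $s$ is non-regular if and only if $\Phi_s\neq\emptyset$, and non-central if and only if $\Phi_s\neq\Phi$. The numbers $m_2(s,V)$ and $m_2(\Lam,V)$ do not change when $s$ or $\Lam$ is replaced by a $W$-conjugate.

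For an integer $k\neq0$, let $k_p$ be the largest power of $p$ dividing $k$, with $k_p=1$ if $p=0$. Note that $x\mapsto x^{k_p}$ is injective on $F$.

\section{Preliminaries}

We first construct the elements that attain the minima.

\begin{lemma}\label{generic}
Let $V$ be a $G$-module whose weights are congruent modulo $R$, and let $\Lam\in\cL(G)$. Then there is a non-regular non-central element $s\in T$ with $m_2(s,V)=m_2(\Lam,V)$.
\end{lemma}

\begin{proof}
We have $R/\Lam\cong\ZZ/d\ZZ\oplus\ZZ^r$ for some $r\geq1$ and some $d\geq1$ not divisible by $p$. Indeed, if $\Lam$ is spanned by simple roots then $R/\Lam$ is free. For $\Lam_d$, note that $\al_1$, $(n+1)\om_1=\sum_{j\geq2}(\ep_1-\ep_j)$ and the roots $\ep_1-\ep_j$ with $j\geq4$ form a basis of $R$.

Let $Y\subset R\setminus\Lam$ be the finite set of elements outside $\Lam$ that are roots or differences of two weights of $V$. Fix an embedding $\ZZ/d\ZZ\to F^\times$. Its extensions $\chi:R/\Lam\to F^\times$ are parametrized by $(F^\times)^r$, and for each $\ga\in Y$ the equation $\chi(\ga)=1$ defines a proper closed subset. So we can choose $\chi$ with $\chi(\ga)\neq1$ for all $\ga\in Y$. As $F^\times$ is divisible, $\chi$ extends from $R$ to $\Om$, and so is given by evaluation at some $s\in T$. Two weights of $V$ agree at $s$ exactly when they are congruent modulo $\Lam$. Finally, $\Phi_s=\Phi\cap\Lam$ is neither empty nor equal to $\Phi$.
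\end{proof}

We shall use two standard facts on root systems. First, the Weyl group of an irreducible root system $\Psi$ acts irreducibly on the span of $\Psi$. Hence, if $\be\in\Psi$ and $\nu$ is not orthogonal to $\Psi$, then some $W(\Psi)$-conjugate of $\nu$ is not orthogonal to $\be$. Second, for $\al\in\Phi$ let $\Phi^\al$ be the set of roots orthogonal to $\al$. The tables in \cite{Bo} give the following.

\begin{lemma}\label{perp}
If $G$ is not of type $A$, then $\Phi^\al$ has rank $n-1$. More precisely:
\begin{enumerate}[\rm(1)]
\item if $G=X_n$ with $X\in\{B,C,D\}$ and $\al=\ep_1-\ep_2$, then $\Phi^\al$ is the union of $\{\pm(\ep_1+\ep_2)\}$ and the system $X_{n-2}$ on $\ep_3,\dots,\ep_n$;
\item if $G=X_n$ with $X\in\{B,C\}$ and $\al$ is proportional to $\ep_1$, then $\Phi^\al$ is the system $X_{n-1}$ on $\ep_2,\dots,\ep_n$;
\item if $G=E_6,E_7,E_8,F_4,G_2$, then $\Phi^\al$ is irreducible, of type $A_5$, $D_6$, $E_7$, $B_3$ or $C_3$, and $A_1$, respectively.
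\end{enumerate}
\end{lemma}

In positive characteristic, weight multiplicities need not increase towards the middle of a root string. The following inequality takes the place of this property.

\begin{lemma}\label{sl2}
Let $M$ be an $\SL_2(F)$-module, and let $f_M(k)$ be the multiplicity of the weight $k\in\ZZ$. If $k\neq0$ and $q=k_p$, then
$$f_M(k)\leq f_M(k-2q)+f_M(k+2q).$$
\end{lemma}

\begin{proof}
Both sides are additive over composition factors, and $q$ does not depend on $M$. So we may assume that $M$ is irreducible. If $p=0$, the weights have multiplicity $1$ and form a symmetric progression with difference $2$, and the claim is clear.

Let $p>0$. By Steinberg's tensor product theorem \cite[II.3.17]{Ja}, there are integers $0\leq a_i<p$ such that $M$ has a basis indexed by the tuples $(x_0,x_1,\dots)$ with $x_i\in\{-a_i,-a_i+2,\dots,a_i\}$, the corresponding vector having weight $\sum x_ip^i$. Write $q=p^j$, and consider a tuple of weight $k$. No non-zero $x_i$ is divisible by $p$, so the first non-zero entry of the tuple is $x_j$. Replacing $x_j$ by $x_j-2$ maps the tuples of weight $k$ with $x_j>0$ injectively to tuples of weight $k-2q$. Replacing $x_j$ by $x_j+2$ maps those with $x_j<0$ injectively to tuples of weight $k+2q$.
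\end{proof}

\begin{lemma}\label{string}
Let $V$ be a $G$-module, $\be\in\Phi$ and $\nu\in\Om$. Suppose that $k=\langle\nu,\be^\vee\rangle\neq0$, and set $q=k_p$. Then $\nu+q\be\neq w_\be\nu+q\be$, and
$$f(\nu+q\be)+f(w_\be\nu+q\be)\geq f(\nu).$$
\end{lemma}

\begin{proof}
The sum of the weight spaces for the weights in $\nu+\ZZ\be$ is stable under $\langle U_\be,U_{-\be}\rangle$. It is therefore an $\SL_2(F)$-module, in which the weight $k+2i$ has multiplicity $f(\nu+i\be)$. Apply Lemma~\ref{sl2}, and note that $w_\be\nu+q\be=w_\be(\nu-q\be)$ and $w_\be\nu\neq\nu$.
\end{proof}

\section{A second eigenvalue, and proof of Theorem~\ref{all}}

\begin{propo}\label{key}
Let $V$ be a $G$-module, $s\in T$ and $\be\in\Phi\setminus\Phi_s$. Let $X\subseteq\Om$, and suppose that there are $e\in F^\times$ and an integer $k\neq0$ such that $\nu(s)=e$ and $\langle\nu,\be^\vee\rangle=k$ for all $\nu\in X$. Then $m_2(s,V)\geq f(X)$.
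\end{propo}

\begin{proof}
The multiplicity of $e$ is at least $f(X)$, and we must find a second scalar with this property. The elements of $w_\be X=X-k\be$ take the value $e\be(s)^{-k}$ at $s$, and $f(w_\be X)=f(X)$. This settles the case $\be(s)^k\neq1$.

Suppose that $\be(s)^k=1$, and let $q=k_p$. The sets $X+q\be$ and $w_\be X+q\be$ are disjoint, since $\be^\vee$ takes the values $k+2q$ and $-k+2q$ on them. All their elements take the value $e\be(s)^q$ at $s$. By Lemma~\ref{string}, this scalar has multiplicity at least $f(X)$. It differs from $e$ because $\be(s)\neq1$ and $x\mapsto x^q$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{all}$]
Let $s\in T$ be non-central and choose $\be\in\Phi\setminus\Phi_s$. Let $\nu\neq0$ be a weight with $f(\nu)=\mu(V)$. Replacing $\nu$ by a $W$-conjugate, we may assume that it is not orthogonal to $\be$. Proposition~\ref{key} with $X=\{\nu\}$ gives $m_2(s,V)\geq\mu(V)$.

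For $s$ in a dense open subset of $T$, distinct weights of $V$ take distinct values at $s$, and $s$ is non-central. At least two weights have multiplicity $\mu(V)$, and only the zero weight can have a larger one. So equality holds for these $s$.
\end{proof}

\section{Orthogonal roots and a partial proof of Theorem~\ref{main}}

In this section and the next, $V$ is as in Theorem~\ref{main} and $s\in T$ is non-regular and non-central. By Lemma~\ref{generic}, what has to be shown is that
\begin{equation}\label{goal}
m_2(s,V)\geq m_2(\Lam,V)\quad\text{for some }\Lam\in\cL(G).
\end{equation}
Every root is conjugate to a simple root, so we may allow $\Lam=\ZZ\al$ for any $\al\in\Phi$. For classical groups we write $a_i=\ep_i(s)$.

\begin{lemma}\label{subsystem}
Let $\Psi$ be a root subsystem of $\Phi$, none of whose irreducible components is contained in $\Phi_s$. Let $\Lam$ be the group of all $\ga\in R$ that are orthogonal to $\Psi$ and satisfy $\ga(s)=1$. Then $m_2(s,V)\geq m_2(\Lam,V)$.
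\end{lemma}

\begin{proof}
We may assume that $m=m_2(\Lam,V)>0$. Choose weights $\nu,\nu'$ of $V$ in distinct cosets of $\Lam$, with $f(\nu+\Lam)\geq m$ and $f(\nu'+\Lam)\geq m$. If both are orthogonal to $\Psi$, then $\nu-\nu'\in R\setminus\Lam$ forces $\nu(s)\neq\nu'(s)$, and we are done.

Otherwise $\nu$, say, is not orthogonal to some component $\Psi_1$ of $\Psi$. Choose $\be\in\Psi_1\setminus\Phi_s$ and $w\in W(\Psi_1)$ such that $w\nu$ is not orthogonal to $\be$. As $w$ fixes $\Lam$ pointwise, $f(w\nu+\Lam)=f(\nu+\Lam)\geq m$. Now apply Proposition~\ref{key} to $X=w\nu+\Lam$.
\end{proof}

For $\Lam=\ZZ\al$ we need a variant in which $\al$ is not required to lie in $\Phi_s$.

\begin{defn}
An ordered pair $(\al,\be)$ of orthogonal roots is \emph{good} if either $\al(s)=1\neq\be(s)$, or $p\neq2$ and $\al(s)=\be(s)=-1$.
\end{defn}

\begin{lemma}\label{good}
Suppose that $G$ is not of type $A$, and let $\al\in\Phi$. Assume that every irreducible component of $\Phi^\al$ contains a root $\be$ such that $(\al,\be)$ is $W$-conjugate to a good pair. Then $m_2(s,V)\geq m_2(\ZZ\al,V)$.
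\end{lemma}

\begin{proof}
We may assume that $m=m_2(\ZZ\al,V)>0$. Since $R\cap\QQ\al=\ZZ\al$, the weights of $V$ on the line $\QQ\al$ lie in a single coset of $\ZZ\al$. So there is $\nu\notin\QQ\al$ with $f(\nu+\ZZ\al)\geq m$. By Lemma~\ref{perp}, $\nu$ is not orthogonal to some component of $\Phi^\al$. Let $\be$ be the given root in that component. The Weyl group of the component fixes $\al$, so we may assume that $k=\langle\nu,\be^\vee\rangle\neq0$. Replacing $(\al,\be,\nu)$ by a $W$-conjugate triple, we may also assume that $(\al,\be)$ is good.

If $\al(s)=1$, apply Proposition~\ref{key} to $X=\nu+\ZZ\al$. Suppose that $p\neq 2$ and $\al(s)=\be(s)=-1$. Then $q=k_p$ is odd. Let $\eta\in\nu+\ZZ\al$. We claim that the string $\eta+\ZZ\be$ contributes at least $f(\eta)$ to the multiplicity of each of the scalars $\eta(s)$ and $-\eta(s)$. For $\eta(s)$ this is clear. If $k$ is odd, then $w_\be\eta$ takes the value $-\eta(s)$. If $k$ is even, then both $\eta+q\be$ and $w_\be\eta+q\be$ take this value, and Lemma~\ref{string} applies. This proves the claim. As $\eta$ varies, these strings are disjoint, and $\{\pm\eta(s)\}=\{\pm\nu(s)\}$. Hence $\nu(s)$ and $-\nu(s)$ both have multiplicity at least $f(\nu+\ZZ\al)$.
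\end{proof}

\begin{propo}\label{BCE}
Statement \eqref{goal} holds if $G$ is exceptional or of type $B_n$ or $C_n$.
\end{propo}

\begin{proof}
In each case we find a root $\al$ to which Lemma~\ref{good} applies. The components of $\Phi^\al$ are given by Lemma~\ref{perp}.

Let $G=E_6$, $E_7$, $E_8$ or $F_4$. After conjugating $s$, the set $\Phi_s$ contains some but not all simple roots. The complement of the Dynkin diagram is a connected graph. So there are orthogonal simple roots $\al\in\Phi_s$ and $\be\notin\Phi_s$. The pair $(\al,\be)$ is good, and $\Phi^\al$ is irreducible.

Let $G=G_2$. Again one good pair suffices. Take $\ga\in\Phi_s$ and a root $\ga'$ orthogonal to it. If $\ga'\notin\Phi_s$, then $(\ga,\ga')$ is good. Otherwise $s$ is trivial on $\ZZ\ga+\ZZ\ga'$, which has index $2$ in $R$ and contains only four roots. As $s$ is non-central, $p\neq2$ and the other eight roots take the value $-1$ at $s$. Any two of them that are orthogonal form a good pair.

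Let $G=B_n$, where we allow $n=2$ in order to include $C_2$. Suppose first that some $a_i$ equals $1$. As $s$ is non-central, we may assume that $a_1=1\neq a_2$. Then $(\ep_1,\ep_2)$ is good, and we take $\al=\ep_1$. Now suppose that no $a_i$ equals $1$. Then $\Phi_s$ consists of long roots, and we may assume that $a_1=a_2$. If $a_1^2=1$, then $p\neq2$ and $a_1=a_2=-1$. So $(\ep_1,\ep_2)$ is again good, and we take $\al=\ep_1$. If $a_1^2\neq1$, take $\al=\ep_1-\ep_2$. The pair $(\al,\ep_1+\ep_2)$ is good, and so is $(\al,\ep_3)$ if $n\geq3$.

Let $G=C_n$ with $n\geq3$. Suppose first that $a_i^2=1$ for some $i$, say $i=1$. If $\Phi^{2\ep_1}\not\subseteq\Phi_s$, take $\al=2\ep_1$. Otherwise $a_2=\dots=a_n=\pm1$, and $a_1\neq a_3$ since $s$ is non-central. Then $(2\ep_2,\ep_1-\ep_3)$ is good, and we take $\al=2\ep_2$. Finally, if $a_i^2\neq1$ for all $i$, we may assume that $\al=\ep_1-\ep_2$ lies in $\Phi_s$. Then $(\al,\ep_1+\ep_2)$ and $(\al,2\ep_3)$ are good.
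\end{proof}

\section{Proof of Theorem~\ref{main}}

It remains to prove \eqref{goal} in types $A$ and $D$.

\subsection{Groups of small rank}

\begin{lemma}\label{A2}
Let $G=A_2$ and let $V$ be irreducible. Then $m_2(s,V)\geq m_2(\ZZ\al_1,V)$.
\end{lemma}

\begin{proof}
We may assume that $\al_1(s)=1$, so that $\zeta=\al_2(s)\neq1$. In a module of highest weight $\lambda$, define the \emph{level} of a weight $\nu$ to be the coefficient of $\al_2$ in $\lambda-\nu$. The levels are the $\al_1$-strings, and $s$ acts on level $i$ as $\lambda(s)\zeta^{-i}$.

Frobenius twisting and dualizing change neither side of the inequality. By Steinberg's theorem we may therefore assume that $V=V_\om\otimes V'$, where $\om=a\om_1+b\om_2\neq0$ and $a\geq b$. Here $V'$ is trivial if $p=0$. If $p>0$, then $a<p$ and all levels occurring in $V'$ are divisible by $p$. For $i\in\ZZ$, let $c_i$ and $d_i$ be the dimensions of level $i$ in $V_\om$ and in $V$, respectively.

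Let $m=m_2(\ZZ\al_1,V)$, which is positive, and choose $j\neq k$ with $d_j,d_k\geq m$. If $\zeta^j\neq\zeta^k$ we are done. Otherwise it suffices to show that
\begin{equation}\label{shift}
d_{j-1}+d_{k-1}\geq m\quad\text{or}\quad d_{j+1}+d_{k+1}\geq m.
\end{equation}

Suppose first that $\om=\om_1$, so $(c_0,c_1)=(2,1)$. The non-zero $d_i$ then come in disjoint pairs $(d_i,d_{i+1})$ with $d_i=2d_{i+1}$. If $j$ or $k$ is the second index of a pair, the first inequality in \eqref{shift} holds. If not, the second one does.

Now let $\om\neq\om_1$. We claim that there are real numbers $x,y\geq0$ with $x+y=2$ and
\begin{equation}\label{mean}
c_i\leq xc_{i-1}+yc_{i+1}\quad\text{for all }i\in\ZZ.
\end{equation}
The sequence $(d_i)$ is a sum of translates of $(c_i)$, so it then satisfies the same inequalities. Adding those for $i=j$ and $i=k$ gives \eqref{shift}.

By the branching rule from ${\rm GL}_3$ to ${\rm GL}_2$, level $i$ of the Weyl module of highest weight $\om$ has dimension
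$$t_{a,b}(i)=\min\{(a+1)(i+1),\ (b+1)(a+b+1-i)\}\qquad(0\leq i\leq a+b),$$
and $t_{a,b}(i)=0$ for other $i$. The structure of this Weyl module is well known, and follows from the sum formula \cite[II.8.19]{Ja}. It is irreducible unless $p>0$, $a,b\leq p-2$ and $r=a+b+2-p>0$. In that case it has one more composition factor, namely the irreducible Weyl module of highest weight $\om-r(\al_1+\al_2)$. Accordingly,
$$c_i=t_{a,b}(i)\qquad\text{or}\qquad c_i=t_{a,b}(i)-t_{a-r,b-r}(i-r).$$

If $b=0$, then $a\geq2$ and $(c_0,\dots,c_a)=(a+1,a,\dots,1)$. Here \eqref{mean} holds with $x=1/2$ and $y=3/2$.

Let $b>0$. For $0\leq i\leq a+b$, the second difference of $t_{a,b}$ at $i$ vanishes except at $i=b$, where it is $-(a+b+2)$. The second difference of the subtracted term, if there is one, is non-negative except at $i=b$, where it is $-(a+b+2-2r)$. So $c_{-1},c_0,\dots,c_{a+b+1}$ is a concave non-negative sequence. Hence $c_{i\pm1}\geq c_i/2$ for $0<i<a+b$. The formulas also give $c_1\geq a+2>c_0$ and $c_{a+b-1}\geq b+2>c_{a+b}$. Thus \eqref{mean} holds with $x=y=1$.
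\end{proof}

\begin{lemma}\label{A3}
Let $G=\SL_4(F)$ and $s=\diag(a,a,b,b)$ with $a\neq b$. Then $m_2(s,V)\geq m_2(\ZZ\al_1+\ZZ\al_3,V)$.
\end{lemma}

\begin{proof}
Let $H\cong\SL_2(F)$ be the group of matrices $g\otimes{\rm Id}_2$, with maximal torus formed by the elements $h(c)=\diag(c,c,c^{-1},c^{-1})$. Choose $c$ with $c^2=a/b$. Then $h(c)$ is non-central in $H$, and $s=zh(c)$ with $z\in Z(G)$. The weights of $V$ are congruent modulo $R$, so $z$ acts on $V$ as a scalar. By Theorem~\ref{all} applied to $H$,
$$m_2(s,V)=m_2(h(c),V)\geq\mu(V|_H).$$
The elements of $R$ that are trivial on the torus of $H$ form the group $\ZZ\al_1+\ZZ\al_3$. So the weight spaces of $V|_H$ correspond to the cosets of this group. As in the proof of Theorem~\ref{all}, $\mu(V|_H)$ is the second largest of their dimensions.
\end{proof}

\begin{lemma}\label{D4}
Statement \eqref{goal} holds for $G=D_4$.
\end{lemma}

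\begin{proof}
The sets $\{\pm\al\}\cup\Phi^\al$ partition $\Phi$ into three subsystems of type $4A_1$, which are permuted by $W$. Choose one that meets $\Phi_s$, and write it as $\{\pm\be_1,\dots,\pm\be_4\}$, where $\be_i\in\Phi_s$ if and only if $i\leq r$. Thus $1\leq r\leq4$.

If $r=1$, Lemma~\ref{good} applies to $\al=\be_1$.

If $r=2$, we may assume that $\be_4$ is the highest root. Then, up to sign and order, $\be_1,\be_2,\be_3$ are $\al_1,\al_3,\al_4$. Apply Lemma~\ref{subsystem} to $\Psi=\{\pm\be_3,\pm\be_4\}$. The resulting group $\Lam$ is $\ZZ\be_1+\ZZ\be_2$, which lies in $\cL(G)$.

If $r=3$, let $j\in\{2,3,4\}$ and choose $w\in W$ with $w\be_j=\be_4$. Then $w\be_1$ is orthogonal to $\be_4$, and so lies in $\Phi_s$. Thus $(\be_1,\be_j)$ is conjugate to a good pair, and Lemma~\ref{good} applies to $\al=\be_1$.

If $r=4$, then $s$ is trivial on $\sum\ZZ\be_i$. This group has index $2$ in $R$ and contains no roots other than the $\pm\be_i$. So $p\neq2$, and every root in the other two subsystems takes the value $-1$ at $s$. Lemma~\ref{good} applies to any one of these roots.
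\end{proof}

\subsection{Groups $A_n$ with $n>2$ and $D_n$ with $n>4$}

\begin{lemma}\label{An}
Statement \eqref{goal} holds for $G=A_n$ with $n\geq3$.
\end{lemma}

\begin{proof}
We may assume that $a_1=a_2$. Let $\Psi=\{\ep_i-\ep_j: i,j\geq3,\ i\neq j\}$. If $\Psi\subseteq\Phi_s$, then $s=\diag(a,a,b,\dots,b)$ with $a\neq b$. For $n=3$ this case is covered by Lemma~\ref{A3}. For $n\geq4$ we replace $s$ by its conjugate $\diag(b,b,a,a,b,\dots,b)$. So we may assume that $\Psi\not\subseteq\Phi_s$, and apply Lemma~\ref{subsystem}.

The elements of $R$ orthogonal to $\Psi$ form the group $\ZZ\al_1+\ZZ(n+1)\om_1$. If $a_1^{n+1}$ has infinite order, then the group $\Lam$ of that lemma is $\ZZ\al_1$. If it has finite order $d$, then $d$ is not divisible by $p$, and $\Lam=\Lam_d$.
\end{proof}

\begin{lemma}\label{Dn}
Statement \eqref{goal} holds for $G=D_n$ with $n\geq5$.
\end{lemma}

\begin{proof}
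We may assume that $\al=\ep_1-\ep_2\in\Phi_s$. Let $\Psi$ be the irreducible system $D_{n-2}$ on $\ep_3,\dots,\ep_n$. If $\Psi\subseteq\Phi_s$, then $a_3=\dots=a_n=\pm1$, and $a_1\neq a_5$ as $s$ is non-central. In this case interchange the coordinates $1,2$ with the coordinates $3,4$. So we may assume that $\al\in\Phi_s$ and $\Psi\not\subseteq\Phi_s$.

If $\ep_1+\ep_2\notin\Phi_s$, then Lemma~\ref{good} applies to $\al$. Otherwise Lemma~\ref{subsystem} applies to $\Psi$, with $\Lam=\ZZ(\ep_1-\ep_2)+\ZZ(\ep_1+\ep_2)$. This group is $W$-conjugate to $\ZZ\al_{n-1}+\ZZ\al_n$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
Lemma~\ref{generic} gives $\tau(V)\leq m_2(\Lam,V)$ for every $\Lam\in\cL(G)$. The reverse inequality for the minimum is \eqref{goal}, which is proved in Proposition~\ref{BCE} and Lemmas~\ref{A2}, \ref{D4}, \ref{An} and \ref{Dn}.
\end{proof}

\section{Natural weights, and proof of Corollary~\ref{cor}}

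In the next lemma, $C_2$ may be viewed as $B_2$ and $A_3$ as $D_3$. For $D_4$, the coordinates $\ep_i$ may be changed by a graph automorphism. The set of natural weights is the one defined in the introduction.

\begin{lemma}\label{natural}
Let $V$ be a $G$-module, $\Lam\in\cL(G)$, and let $\nu\neq0$ be a weight with $m_2(\Lam,V)<2f(\nu)$. After replacing each of $\Lam$ and $\nu$ by a $W$-conjugate, we have $f(\nu+\Lam)\leq m_2(\Lam,V)$, and one of the following holds for some integer $k\neq0$:
\begin{enumerate}[\rm(a)]
\item $G=B_n$ or $C_n$, $n\geq2$, $\Lam=\ZZ\al$ for a root $\al$ proportional to $\ep_1$, and $\nu=k\ep_2$;
\item $G=D_n$, $n\geq3$, $\Lam=\ZZ(\ep_1-\ep_2)+\ZZ(\ep_1+\ep_2)$, and $\nu=k\ep_3$;
\item $G=A_n$, $n\geq2$, $\Lam=\ZZ\al_1$ or $\Lam_d$, and $\nu=k\ep_3$.
\end{enumerate}
In particular, $\nu$ is natural.
\end{lemma}

\begin{proof}
Call a coset of $\Lam$ \emph{movable} if some element of $W$ stabilizes $\Lam$ but not the coset. A movable coset $X$ satisfies $f(X)\leq m_2(\Lam,V)$. If $\eta\in W\nu$ is not orthogonal to some root $\ga\in\Lam$, then $\eta+\Lam$ contains the distinct weights $\eta$ and $w_\ga\eta$. So $f(\eta+\Lam)\geq2f(\nu)$, and $\eta+\Lam$ is not movable.

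Let $\Lam=\ZZ\al$, with $G$ not of type $A$. By Lemma~\ref{perp}, every coset outside $\QQ\al$ is moved by a reflection in a root of $\Phi^\al$. So each conjugate of $\nu$ is orthogonal or proportional to $\al$. They are not all orthogonal to $\al$, so we may assume that $\nu\in\QQ\al$. Then each conjugate of $\al$ is orthogonal to $\al$ or equal to $\pm\al$. This happens only for short roots of $B_n$ and long roots of $C_n$. Hence (a) holds, and the coset $k\ep_2+\Lam$ is movable.

Let $\Lam$ be as in item (1) or (2) of Theorem~\ref{main}, so we may take it to be as in (b). A coset with non-zero third coordinate is moved by changing the signs of $\ep_2$ and $\ep_3$. So no conjugate of $\nu$ has non-zero first and third coordinates. Hence $\nu$ has just one non-zero coordinate. This gives (b), and $k\ep_3+\Lam$ is movable.

Let $G=A_n$ with $n\geq3$, and $\Lam=\ZZ\al_1$ or $\Lam_d$. The transposition $(3\,4)$ fixes $\Lam$ pointwise and moves the coset of any weight $\sum x_i\ep_i$ with $x_3\neq x_4$. So no conjugate of $\nu$ has $x_1\neq x_2$ and $x_3\neq x_4$. If $y_1\geq\dots\geq y_{n+1}$ are the coordinates of $\nu$, it follows that $y_1=y_n$ or $y_2=y_{n+1}$. This gives (c), and $k\ep_3+\Lam$ is movable.

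Finally, let $G=A_2$ and $\Lam=\ZZ\al_1$. If $\nu$ had three distinct coordinates, then three different cosets would each contain two of its conjugates, contrary to the hypothesis. So we may take $\nu=k\ep_3$. The coset $k\ep_1+\Lam$ differs from $\nu+\Lam$, and $f(k\ep_1+\Lam)\geq2f(\nu)>m_2(\Lam,V)$. Hence $f(\nu+\Lam)\leq m_2(\Lam,V)$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor}$]
The existence of $s$ implies that $n\geq2$. By Theorem~\ref{main} there is $\Lam\in\cL(G)$ with $m_2(\Lam,V)\leq m_2(s,V)$. So (1) follows from Lemma~\ref{natural}.

Suppose now that $G$ is not one of the groups excluded in (2), and that $\nu\neq0$ is a weight with
\begin{equation}\label{small}
m_2(s,V)<\min\{2f(\nu),\,f(\nu)+2\}.
\end{equation}
Arrange $\Lam$ and $\nu$ as in Lemma~\ref{natural}. Let $\ga$ be $\al$ in case (a), either of $\ep_1\pm\ep_2$ in case (b), and $\al_1$ in case (c). Then $\ga$ is orthogonal to $\nu$, so $f(\nu+i\ga)=f(\nu-i\ga)$ for all $i$. Since $f(\nu+\ZZ\ga)\leq f(\nu)+1$, we conclude that
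\begin{equation}\label{alone}
\nu\text{ is the only weight of }V\text{ in }\nu+\ZZ\ga.
\end{equation}
The same holds for the conjugates of $\ga$ under the stabilizer of $\nu$ in $W$. So \eqref{alone} holds for all roots $\ga$ orthogonal to $\nu$, except that for $G=B_n$ with $n\geq3$ we obtain it only for the short ones. In that case $p\neq2$, and the short root subgroups of $B_{n-1}$ generate $B_{n-1}$.

Let $L$ be the Levi subgroup generated by $T$ and the $U_\ga$ with $\ga$ orthogonal to $\nu$. By the above, $L$ acts by scalars on the $\nu$-weight space of $V$. Up to isogeny, the pair $L\subset G$ is one of
$$S({\rm GL}_1\times{\rm GL}_n)\subset\SL_{n+1},\quad {\rm SO}_2\times{\rm SO}_{N-2}\subset{\rm SO}_N,\quad {\rm GL}_1\times{\rm Sp}_2\subset{\rm Sp}_4.$$
These subgroups are spherical in every characteristic (\cite{Br}; see \cite[Table 1]{KR}). That is, $BL$ is dense in $G$ for some Borel subgroup $B$. We now use the usual multiplicity-one argument for spherical subgroups. Let $\xi\in V^*$ be an eigenvector for $B$. If $f(\nu)\geq2$, then $\xi$ vanishes on some $v\neq0$ of weight $\nu$. It then vanishes on $BLv$, and hence on $Gv$, which contradicts the irreducibility of $V$. So \eqref{small} implies $f(\nu)=1$. Applying this to a non-zero weight of multiplicity $\mu(V)\geq2$ proves (2).

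For (3), let $G$ be arbitrary and suppose that $m_2(s,V)\leq1$. By (1), all non-zero weights of $V$ are natural. So the highest weight is $\lambda=k\om_i$ with $\om_i\in\cN$. Suppose that $k$ is not a power of $p$ (that $k\neq1$, if $p=0$). The irreducible $\SL_2(F)$-module of highest weight $k$ then has more than two weights. Hence $\nu=\lambda-j\al_i$ is a weight of $V$ for some $0<j<k$. In suitable coordinates, and after dualizing if necessary, $\nu=(k-j)\ep_1+j\ep_2$. This non-zero weight is natural only if $k=2j$ and $G$ is $A_2$, $A_3$ or $C_2$. These groups are not excluded in (2), and $\nu$ satisfies \eqref{small} and is orthogonal to $\al_i$. So \eqref{alone} holds with $\ga=\al_i$. This is a contradiction, as $\lambda\in\nu+\ZZ\al_i$.
\end{proof}

We end with examples showing that the results are sharp.

\begin{remk}\label{sharp}
Let $p=0$.

(1) For the adjoint module of $E_8$ we have $\mu(V)=1$. The $\al$-string through $0$ has dimension $10$, and the others have dimension at most $2$. So $\tau(V)=2\mu(V)$.

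(2) Let $G=A_n$ with $n\geq3$, and $V=V_{\om_2+\om_n}$. The weights are the $\ep_i$, of multiplicity $n-1$, and the $\ep_i+\ep_j-\ep_k$ with $i,j,k$ distinct, of multiplicity $1$. The $\al_1$-string through $\ep_1$ has dimension $2n-2$, those through $\ep_3,\dots,\ep_{n+1}$ have dimension $n+1$, and the others have dimension at most $2$. Together with Corollary~\ref{cor}(2), this gives $\tau(V)=n+1=\mu(V)+2$.

(3) Let $G=C_n$ with $n\geq4$, and $V=V_{\om_3}$. The weights are the $\pm\ep_i$, of multiplicity $n-2$, and the $\pm\ep_i\pm\ep_j\pm\ep_k$ with $i,j,k$ distinct, of multiplicity $1$. For $\al=2\ep_1$, only the string through $\ep_1$ has dimension greater than $n-2$. So $\tau(V)=n-2=\mu(V)$, and a non-regular element attains the bound of Theorem~\ref{all}.
\end{remk}

\begin{remk}\label{needed}
(1) The groups in items (1) and (2) of Theorem~\ref{main} are needed for the natural module of $D_n$, $n\geq3$, and its twists by triality. There $m_2(\ZZ\al,V)=2$ and $\tau(V)=1$. They matter for other modules too. Let $p=0$, $G=D_n$ with $n\geq6$, and $V=V_{\om_3}$. The weights are as in Remark~\ref{sharp}(3), except that $\pm\ep_i$ has multiplicity $n-1$. Hence $m_2(\ZZ\al,V)=2n-2$, whereas $\tau(V)=m_2(\ZZ\al_{n-1}+\ZZ\al_n,V)=n+3$.

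(2) Let $G=A_n$ with $n\geq4$, and let $q>1$ be a power of $p$ with $q\equiv1\pmod{n+1}$. The module $V=V_{\om_1}\oplus V_{q\om_1}$ satisfies the hypothesis of Theorem~\ref{main}. We have $m_2(\ZZ\al_1,V)=2$ and $m_2(\Lam_1,V)=1$. So item (3) cannot be deleted.

(3) For $G=A_n$ with $n\geq3$, the proof of Lemma~\ref{natural} shows that $m_2(\Lam_d,V)$ is at least the dimension of any $\al_1$-string outside the plane $\QQ\ep_1+\QQ\ep_2$. So item (3) can lower the minimum only if two $\al_1$-strings in this plane have strictly larger dimension than every string outside it. We do not know whether this can happen for an irreducible module.
\end{remk}

\end{document}
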